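\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{conjecturex}[theoremx]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathfrak{C}_R}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Mono}{\operatorname{Mono}}
\newcommand{\ps}[1]{[\![#1]\!]}

\title{Integration and nonzero torsion in the module of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R=k\ps{X_1,\dots,X_n}/I$ be a one-dimensional domain over an algebraically closed field of characteristic zero. Maitra and Mukundan proved that the module of differentials of $R$ has nonzero torsion when the conductor contains the $N$-th power of the maximal ideal and the monomials $X_1^{N-1}$, $X_1^{N-2}X_2$ occur in no element of $I$. We give a short proof. On the normalization, the form $x_1^{N-1}dx_2$ has a primitive $f$ in the conductor, and a comparison of two coefficients shows that the torsion element $x_1^{N-1}dx_2-df$ is nonzero. The argument also applies to reduced rings, and it yields a single valuation criterion that covers theirs when the first generator is a power of the parameter.
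\end{abstract}

\maketitle

\section{Introduction}

At a smooth point of an algebraic curve the module of differentials is free. At a singular point one expects to find a nonzero differential that vanishes on the normalization. To make this precise, write the completed local ring as $R=k\ps{X_1,\dots,X_n}/I$ with $I\subseteq(X_1,\dots,X_n)^2$. Let $\Omega_R$ be its universally finite module of differentials, and let $\tau(\Omega_R)$ be the torsion submodule.

\begin{conjecturex}[Berger \cite{Ber63}]\label{conj}
If $k$ is perfect and $R$ is reduced of dimension one, then $\tau(\Omega_R)=0$ only when $R$ is regular.
\end{conjecturex}

In characteristic zero this is known for quasi-homogeneous rings \cite{Sch}, for rings of deviation at most three \cite{Ulr}, and when the conductor contains the cube of the maximal ideal \cite{CGW}. Further cases can be found in the survey \cite{Ber94} and in \cite{HMM}. Gao \cite{Gao} has recently given a counterexample with many branches, which leaves the case of complete domains open.

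Suppose from now on that $k$ is algebraically closed of characteristic zero, that $R$ is a one-dimensional domain with maximal ideal $\m$, and that $n\geq2$. In the normalization $\Rb=k\ps{t}$, the image of $X_i$ has the form $x_i=\alpha_it^{a_i}$, where $\alpha_i$ is a unit and $a_1\leq\dots\leq a_n$. The conductor is $\cC=t^c\Rb$. Let $o(\alpha_i)$ be the order in $t$ of $\alpha_i-\alpha_i(0)$, with $o(\alpha_i)=\infty$ if $\alpha_i$ is constant.

This note gives short proofs of results of Maitra and Mukundan \cite{MM}. The first concerns valuations.

\begin{theoremx}\label{thmB}
If $a_i+a_j+\min\{o(\alpha_i),o(\alpha_j)\}\geq c$ for some $i\neq j$, then $\tau(\Omega_R)\neq0$. In particular, $\tau(\Omega_R)\neq 0$ in each of the following cases.
\begin{enumerate}
\item $a_{n-1}+a_n\geq c$.
\item $\alpha_1$ is constant, and there are $r,s$ with $c\leq o(\alpha_s)+a_r<\infty$ such that either $o(\alpha_s)\leq o(\alpha_r)<\infty$ or $s\geq r$.
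\end{enumerate}
\end{theoremx}

Cases (1) and (2) are those of \cite[Theorem B]{MM}, except that in (2) the condition on $\alpha_1$ appears there only in the proof. We do not prove (2) without this condition. That statement is equivalent to Conjecture~\ref{conj} for all the domains considered here; see Remark~\ref{normalization}.

The second result is the main theorem of \cite{MM}, which we prove in full. Here $\Mono(I)$ is the smallest monomial ideal containing $I$.

\begin{theoremx}[{\cite[Theorem C]{MM}}]\label{thmC}
Let $N\geq2$. If $\m^N\subseteq\cC$ and neither $X_1^{N-1}$ nor $X_1^{N-2}X_2$ lies in $\Mono(I)$, then $\tau(\Omega_R)\neq0$.
\end{theoremx}

The proof in \cite{MM} passes to the overring $S=R[\cC/x_1]$. It constructs a family of torsion elements of $\Omega_S$, proves their linear independence in various quotients of $S$, and returns to $R$ by a counting theorem from \cite{HMM}. The case $x_1^{N-2}x_2\in\cC$ is treated separately. H\"ubl, Huneke, Maitra and Mukundan \cite{HHMM} later completed some arguments behind the valuation criteria, keeping the same method. The proof below needs no overring, counting or case distinction. It exhibits the nonzero torsion element
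\[
x_1^{N-1}dx_2-df,\qquad f=\int_0^t x_1^{N-1}\frac{dx_2}{dt}\,dt\in\cC .
\]

Detecting torsion by means of non-exact forms is an old idea. The closest earlier argument is the proof of Pohl's theorem \cite{Poh}, as presented in \cite[Theorem 3]{Ber94}, which settles the conjecture when \emph{every} form on $R$ has a primitive in $R$ after pullback to $\Rb$. For Artinian algebras $A$, the quotient $\Omega_A/dA$ is used by Corti\~nas, Geller and Weibel \cite{CGW}, and Gao \cite[Lemma 2.1]{Gao} identifies the analogue of the torsion with the kernel of an integration map on this quotient. The forms $a_ix_i\,dx_j-a_jx_j\,dx_i$, which we use for Theorem~\ref{thmB}, go back to Zariski \cite{Zar} and also appear in \cite{HMM,MM}. What we add is the observation that one form suffices: the conductor supplies its primitive, and the two missing monomials prevent it from being exact.

\section{Setting and Preliminaries}

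We keep the notation of the introduction and put $P=k\ps{X_1,\dots,X_n}$ and $I=(F_1,\dots,F_m)$. We write $v$ for the order in $t$, a prime for $d/dt$, and $\partial_l$ for $\partial/\partial X_l$.

\subsection{The module of differentials}
The module $\Omega_R$ is the quotient of the free $R$-module on $dx_1,\dots,dx_n$ by the relations $\sum_l(\partial_lF_r)\,dx_l$ for $1\leq r\leq m$; see \cite{Kun}. If $f\in R$ is the image of $F\in P$, then $df=\sum_l(\partial_lF)\,dx_l$.

\subsection{Torsion and the normalization}\label{torsion}
By the chain rule there is an $R$-linear map
\[
\varphi\colon\Omega_R\longrightarrow\Rb,\qquad \varphi(df)=f'\quad(f\in R).
\]
Its kernel is $\tau(\Omega_R)$; see \cite[\S1]{Ber94}. To recall why, note that each $x_i$ is integral over $k\ps{x_1}$. Differentiating its minimal equation shows that $dx_i$ is a multiple of $dx_1$ over the fraction field of $R$. So $\Omega_R$ has rank at most one, while $\varphi$ is a nonzero map to a torsion-free module.

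\subsection{Monomial support}\label{mono}
The ideal $\Mono(I)$ is generated by the monomials that occur in elements of $I$. Any monomial multiple of such a monomial again occurs in an element of $I$. Thus a monomial lies outside $\Mono(I)$ precisely when it occurs in no element of $I$. In that case, power series that are congruent modulo $I$ have the same coefficient at this monomial.

\section{Computing torsion elements by integration}

Both theorems rest on the following proposition.

\begin{proposition}\label{key}
Let $g_1,\dots,g_n\in P$ and $\omega=\sum_lg_l\,dx_l\in\Omega_R$, and suppose that $v(\varphi(\omega))\geq c-1$. Let $f\in\Rb$ be the primitive of $\varphi(\omega)$ with constant term zero. Then $f\in R$ and $\omega-df\in\tau(\Omega_R)$. If $\omega-df=0$, then there is $h\in P$ such that
\begin{equation}\label{gradient}
\partial_lh\equiv g_l\pmod I\qquad\text{for all } l.
\end{equation}
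\end{proposition}

\begin{proof}
The primitive exists because $k$ has characteristic zero, and $v(f)\geq c$. Hence $f\in\cC\subseteq R$. Since $\varphi(\omega-df)=0$, the form $\omega-df$ is torsion.

Lift $f$ to $F\in P$. If $\omega=df$, the presentation of $\Omega_R$ gives $p_1,\dots,p_m\in P$ with $g_l\equiv\partial_lF+\sum_rp_r\,\partial_lF_r\pmod I$ for all $l$. By the product rule, $h=F+\sum_rp_rF_r$ satisfies \eqref{gradient}.
\end{proof}

\section{Valuations, missing monomials and nonzero torsion}

In each of the two proofs we choose a form $\omega$ and check that \eqref{gradient} has no solution. The proofs are independent of one another.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $\omega=a_ix_i\,dx_j-a_jx_j\,dx_i$. Since $x_l'/x_l=a_l/t+\alpha_l'/\alpha_l$, we have
\[
\varphi(\omega)=x_ix_j\Bigl(a_i\frac{\alpha_j'}{\alpha_j}-a_j\frac{\alpha_i'}{\alpha_i}\Bigr).
\]
As $v(\alpha_l')=o(\alpha_l)-1$, the hypothesis gives $v(\varphi(\omega))\geq c-1$. Suppose that $h$ satisfies \eqref{gradient}, so that $\partial_jh\equiv a_iX_i$ and $\partial_ih\equiv-a_jX_j$ modulo $I$. Elements of $I$ have no linear terms, so the coefficient of $X_iX_j$ in $h$ equals both $a_i$ and $-a_j$. This is impossible, and Proposition~\ref{key} gives $\tau(\Omega_R)\neq0$.

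In case (1), take $(i,j)=(n-1,n)$. In case (2), put $j=r$ if $o(\alpha_s)\leq o(\alpha_r)<\infty$, and $j=s$ otherwise. Either way, $c\leq o(\alpha_j)+a_j<\infty$. Since $o(\alpha_1)=\infty$, we have $j\neq1$, and we may take $i=1$.
\end{proof}

\begin{remark}\label{normalization}
The proof of \cite[Theorem 4.2]{MM} begins by changing $t$ so that $\alpha_1=1$, and \cite[\S3]{HHMM} imposes this normalization before defining the $o(\alpha_i)$. It has to be part of the hypothesis of (2), because these orders depend on $t$. Indeed, for any $R$ there is a parameter $u$ with $x_2=u^{a_2}$. Define a new parameter $t$ by $u=t(1+t^c)^{1/a_2}$. Then $x_2=(1+t^c)t^{a_2}$ and $o(\alpha_2)=c$, so all the other conditions in (2) hold with $r=s=2$.
\end{remark}

We now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $\omega=x_1^{N-1}dx_2$. Since $x_1^{N-1}x_2\in\m^N\subseteq\cC$,
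\[
v(\varphi(\omega))=v(x_1^{N-1}x_2')=v(x_1^{N-1}x_2)-1\geq c-1 .
\]
By Proposition~\ref{key}, it suffices to show that no $h\in P$ satisfies
\[
\partial_1h\equiv0,\qquad \partial_2h\equiv X_1^{N-1}\pmod I .
\]
Suppose that $h$ does, and let $\gamma$ be the coefficient of $X_1^{N-1}X_2$ in $h$. Neither $X_1^{N-2}X_2$ nor $X_1^{N-1}$ occurs in an element of $I$. Comparing the coefficients of $X_1^{N-2}X_2$ in the first congruence gives $(N-1)\gamma=0$. Comparing the coefficients of $X_1^{N-1}$ in the second gives $\gamma=1$. As $N\geq2$, this is a contradiction.
\end{proof}

\begin{remark}\label{weaker}
Of the hypothesis $\m^N\subseteq\cC$ we used only $x_1^{N-1}x_2\in\cC$, and the ordering of the $a_i$ played no role. More generally, let $M$ be a monomial divisible by $X_iX_j$, $i\neq j$, whose image lies in $\cC$, and suppose that $M/X_i,\,M/X_j\notin\Mono(I)$. The same proof, applied to $\omega=(M/X_j)\,dx_j$ and the coefficient of $M$ in $h$, gives $\tau(\Omega_R)\neq0$.
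\end{remark}

\begin{remark}
Theorem~\ref{thmC} remains true if $R$ is only assumed to be reduced. Then $\Rb=\prod_bk\ps{t_b}$ and $\cC=\prod_bt_b^{c_b}k\ps{t_b}$. The map $\varphi$ is defined branch by branch, and its kernel is still $\tau(\Omega_R)$ by \cite[\S1]{Ber94}. On the $b$-th branch, $x_1^{N-1}x_2'$ has order at least $c_b-1$. Integrating on each branch therefore gives $f\in\cC$, and the rest of the proof is unchanged. Since $\cC$ always contains a power of $\m$, Gao's example \cite[Corollary 1.2]{Gao} shows that the hypothesis on $\Mono(I)$ cannot be dropped for reduced rings.
\end{remark}

As in \cite{MM}, the case $N=3$ recovers the theorem of Corti\~nas, Geller and Weibel for domains.

\begin{corollary}[{\cite[Theorem 2.13]{CGW}}]
If $\m^3\subseteq\cC$, then $\tau(\Omega_R)\neq0$.
\end{corollary}

\begin{proof}
We first adjust the generators. For $j\geq2$ we have $x_j\notin k\ps{x_1}$, so after subtracting a polynomial in $x_1$ from $x_j$ we may assume that $a_1\nmid a_j$. After reordering, and subtracting scalar multiples of $x_2$ from the later generators, we have $a_1\nmid a_2$ and $a_1<a_2<a_j$ for all $j\geq3$.

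Any element of $I$ can now be written as $G(X_1)+\beta X_1X_2+H$ with $\beta\in k$, where every monomial of $H$ maps to an element of order greater than $a_1+a_2$. Thus $v(G(x_1)+\beta x_1x_2)>a_1+a_2$. But $v(G(x_1))$ is infinite or a multiple of $a_1$, so it differs from $a_1+a_2$. It follows that $\beta=0$ and $v(G(x_1))>a_1+a_2>2a_1$. Hence neither $X_1X_2$ nor $X_1^2$ occurs in an element of $I$, and Theorem~\ref{thmC} applies with $N=3$.
\end{proof}

\begin{example}
Let $R=k\ps{x_1,x_2}$ with $x_1=t^4$ and $x_2=t^6+t^7$. Since $x_2^2-x_1^3=2t^{13}+t^{14}$, the value semigroup contains $4$, $6$ and $13$, and hence every integer from $16$ on. So $\m^4\subseteq t^{16}\Rb\subseteq\cC$. The ideal $I$ is generated by $(X_2^2-X_1^3)^2-4X_1^5X_2-X_1^7$, so $X_1^3$ and $X_1^2X_2$ lie outside $\Mono(I)$. We have $\varphi(x_1^3dx_2)=6t^{17}+7t^{18}$, and the proof of Theorem~\ref{thmC} produces the nonzero torsion element
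\[
x_1^3\,dx_2-d\bigl(\tfrac13t^{18}+\tfrac7{19}t^{19}\bigr)\in\Omega_R .
\]
\end{example}

\begin{thebibliography}{HHMM}

\bibitem[Ber63]{Ber63} R. Berger, \emph{Differentialmoduln eindimensionaler lokaler Ringe}, Math. Z. \textbf{81} (1963), 326--354.

\bibitem[Ber94]{Ber94} R. W. Berger, \emph{Report on the torsion of the differential module of an algebraic curve}, in: Algebraic Geometry and its Applications, Springer, New York, 1994, 285--303; arXiv:alg-geom/9205001.

\bibitem[CGW]{CGW} G. Corti\~nas, S. C. Geller and C. A. Weibel, \emph{The Artinian Berger conjecture}, Math. Z. \textbf{228} (1998), 569--588.

\bibitem[Gao]{Gao} Y. Gao, \emph{Counterexamples to Berger's conjecture and its Artinian analogue}, arXiv:2612.33754 (2026).

\bibitem[HHMM]{HHMM} R. H\"ubl, C. Huneke, S. Maitra and V. Mukundan, \emph{Optimal parametrizations and valuations}, Comm. Algebra (2026); arXiv:2509.17139.

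\bibitem[HMM]{HMM} C. Huneke, S. Maitra and V. Mukundan, \emph{Torsion in differentials and Berger's conjecture}, Res. Math. Sci. \textbf{8} (2021), Paper No. 60.

\bibitem[Kun]{Kun} E. Kunz, \emph{K\"ahler Differentials}, Advanced Lectures in Mathematics, Vieweg, Braunschweig, 1986.

\bibitem[MM]{MM} S. Maitra and V. Mukundan, \emph{Valuations and nonzero torsion in module of differentials}, Bull. Sci. Math. \textbf{187} (2023), 103287. Statements are numbered as in the November 2022 version, arXiv:2211.10399.

\bibitem[Poh]{Poh} T. Pohl, \emph{Differential modules with maximal torsion}, Arch. Math. (Basel) \textbf{57} (1991), 438--445.

\bibitem[Sch]{Sch} G. Scheja, \emph{Differentialmoduln lokaler analytischer Algebren}, Schriftenreihe Math. Inst. Univ. Fribourg, Heft 2, 1970.

\bibitem[Ulr]{Ulr} B. Ulrich, \emph{Torsion des Differentialmoduls und Kotangentenmodul von Kurvensingularit\"aten}, Arch. Math. (Basel) \textbf{36} (1981), 510--523.

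\bibitem[Zar]{Zar} O. Zariski, \emph{Characterization of plane algebroid curves whose module of differentials has maximum torsion}, Proc. Nat. Acad. Sci. U.S.A. \textbf{56} (1966), 781--786.

\end{thebibliography}

\end{document}
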